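\documentclass[aps,pra,onecolumn]{revtex4-2}
\usepackage{amsmath,amssymb}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\bra}[1]{\langle #1|}

\begin{document}

\title{Optimal non-dissipative decoherence bounds on quantum gates}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We determine how accurately a quantum gate can be performed when the
evolution time is a random variable whose variance grows at rate $\tau$.
Arbitrary pulse sequences and an ancilla with $d$ levels are allowed, and
every pulse is noisy. If the duration $T$ and the drive strength $E$ satisfy
$ET\ge\pi d$, the least possible error is of exact order $(\tau/T)^d$.
The lower bound is non-perturbative and holds for every pulse sequence, and
$d$ pulses attain its order. The known linear law is the case $d=1$.
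We also find the logarithm of the least error, up to a constant factor,
as a joint function of $d$, $E$, $T$ and $\tau$.
\end{abstract}

\maketitle

\section{Introduction}

A quantum logic gate is obtained by letting a Hamiltonian act for a
prescribed time. Neither the time nor the strength of the Hamiltonian is ever
exact. Their fluctuations randomize the phases between energy eigenstates, so
they cause decoherence even when the register loses no energy to its
surroundings.

Mancini and Bonifacio \cite{MB} studied this effect in the ion-trap computer
of Cirac and Zoller \cite{CZ}. They used a model in which the evolution time
is a random variable with a noise scale $\tau$ \cite{RB}. For the standard
one-bit and two-bit gates they found an error linear in $\Omega\tau$, where
$\Omega$ is the Rabi frequency. With the value $\Omega\tau\approx10^{-3}$
fitted to experiments, they concluded that an error of $10^{-6}$ per gate was
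out of reach, and so was the factorization of a four-bit number.

The same linear law appears in later work. Xuereb \emph{et al.} \cite{XUE}
obtained the fidelity $(2+e^{-\theta^2/2N})/3$ for a pulse of area $\theta$
timed by a clock of accuracy $N$, together with a bound for circuits of such
pulses. An error of order $1/N$ per gate was also found for an autonomous
processor \cite{MEI}. These results concern prescribed pulses. Khasin, Kosloff
and Kallush \cite{KK} bounded the loss of purity under arbitrary noisy control
fields, and Kad{\i}o\u{g}lu \emph{et al.} \cite{KAD} related control errors to
dissipation in the controller. Both analyses are of leading order in the
noise, and give no information on protocols for which that order cancels.

There are several ways to reduce such errors. Composite pulses work when the
noise is slow \cite{KAB}, whereas the noise considered here is white.
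Fault-tolerant schemes now accept errors far above $10^{-6}$ \cite{KNI}, at the
price of many additional qubits. Small ancillas help against other kinds of
noise \cite{MA,AKK}, and a large quantum clock can time an operation without
external switching \cite{CLOCK}. To our knowledge, however, the least error
that can be reached with given resources has not been determined.

Our aim is to find it. We optimize over all pulse sequences of duration $T$
and strength at most $E$, assisted by an ancilla with $d$ levels. For any
nontrivial gate, and $ET\ge\pi d$, we show that the least error is of exact
order $(\tau/T)^d$. Thus no pulse shaping removes the linear law without an
ancilla, and each ancilla qubit doubles the order and can do no better.
We also obtain two-sided bounds that are uniform in all the parameters.
The protocol that attains these bounds is a simple adaptation of known ideas,
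credited below. The main new step is the proof that no protocol can beat it.

Section II recalls the noise model. Section III defines the gate error and
gives the protocol. The lower bounds and the main result are stated in
Section IV, and Section V concludes. The lower bounds are proved in
Appendices I and II, and Appendix III combines them.

\section{A formalism for non-dissipative decoherence}

We set $\hbar=1$. In the model of Refs.~\cite{RB,MB}, a Hamiltonian $H$ that
is applied for a nominal time $t$ acts for a random time $t'$ with the gamma
density
\begin{equation}\label{P}
P(t,t')=\frac{e^{-t'/\tau}}{\tau\,\Gamma(t/\tau)}
\left(\frac{t'}{\tau}\right)^{t/\tau-1},\qquad
\Ex\,t'=t,\qquad \Ex\,(t'-t)^2=\tau t .
\end{equation}
This also describes white fluctuations of the overall amplitude of $H$.
Since $\Ex\,e^{-zt'}=(1+z\tau)^{-t/\tau}$, Frullani's integral
\begin{equation}\label{frullani}
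-\frac1\tau\ln(1+z\tau)=\int_0^\infty\nu(d\xi)\,(e^{-z\xi}-1),\qquad
\nu(d\xi)=\frac{e^{-\xi/\tau}}{\tau\xi}\,d\xi,\qquad {\rm Re}\,z\ge0,
\end{equation}
shows that the averaged state $\rho$ obeys
\begin{equation}\label{meq}
\dot\rho=\int_0^\infty\nu(d\xi)
\left(e^{-iH\xi}\rho\,e^{iH\xi}-\rho\right).
\end{equation}

A \emph{protocol} is any finite sequence of Hamiltonians $H_1,H_2,\dots$ with
nominal durations $t_1,t_2,\dots$. The actual durations $t_j'$ are independent
and distributed as in Eq.~(\ref{P}). The resources are
\begin{equation}
T=\sum_j t_j,\qquad \|H_j\|\le E,\qquad K=T/\tau .
\end{equation}
The number $K$ is the clock accuracy of Ref.~\cite{XUE}, evaluated for the
whole gate. The number of pulses is unrestricted and will not enter the lower
bounds, so continuously shaped pulses are included as limits.

Two related models will also be covered. The first is Milburn's equation
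\cite{MIL},
\begin{equation}\label{milburn}
\dot\rho=\frac1\tau\left(e^{-iH\tau}\rho\,e^{iH\tau}-\rho\right).
\end{equation}
The second has independent Gaussian white noise on the amplitudes of $q$
control terms $H^{(1)},\dots,H^{(q)}$,
\begin{equation}\label{gauss}
\dot\rho=\sum_{\alpha=1}^q\Big(-i[H^{(\alpha)},\rho]
-\frac\tau2\big[H^{(\alpha)},[H^{(\alpha)},\rho]\big]\Big).
\end{equation}
Equation (\ref{milburn}), and Eq.~(\ref{gauss}) with $q=1$, correspond to
Poisson and Gaussian times with the same mean and variance as in
Eq.~(\ref{P}).

\section{Characterization of an assisted quantum gate}

Let $U$ be the desired gate on a register $S$, and let $A$ be an ancilla with
levels $\ket0,\dots,\ket{d-1}$. The protocol acts on a space
${\cal H}\supseteq S\otimes A$ of arbitrary finite dimension. It starts from
$\ket\psi\ket0$, and it succeeds if the register ends in $U\ket\psi$, whatever
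the final state of the ancilla. The error is therefore
\begin{equation}\label{error}
\eps=1-{\cal F}=\big[\Tr\,\Pi_\psi\,\rho(T)\big]_{\rm ave},\qquad
\Pi_\psi=1-U\ket\psi\bra\psi U^\dagger\otimes1_A .
\end{equation}
The kernel of the projector $\Pi_\psi$ has dimension $d$. States outside
$S\otimes A$ may be used freely during the gate, but population left in them
counts as an error. The gates of Ref.~\cite{MB} have $d=1$, since their
auxiliary level and phonon mode must end up empty.

The average in Eq.~(\ref{error}) is over any fixed ensemble of inputs $\psi$,
which may consist of a single state. Our lower bounds hold for every ensemble
and our upper bounds for every input, so they cover both the average and the
worst-case fidelity. The size of the gate is measured by
\begin{equation}\label{s}
s^2=\big[\,\|\Pi_\psi\ket\psi\ket0\|^2\big]_{\rm ave}
=\big[1-|\bra\psi U\ket\psi|^2\big]_{\rm ave},
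\end{equation}
which is the error of doing nothing. We assume $s>0$. We write
$\eps_{\rm opt}$ for the infimum of $\eps$ over all spaces ${\cal H}$ and all
protocols with given $d$, $E$ and $T$.

We now give a protocol of order $d$. Up to a global phase, write $U=e^{-ih}$
with $\Theta=\|h\|\le\pi$. Apply $d$ pulses, each of nominal length $t=T/d$:
\begin{equation}\label{protocol}
H_j=\frac{\pi}{2t}\left(U\otimes\ket j\bra0+U^\dagger\otimes\ket0\bra j\right)
\quad(1\le j<d),\qquad H_d=\frac ht\otimes\ket0\bra0 .
\end{equation}
This is allowed when $ET\ge d\max(\Theta,\pi/2)$. Each $H_j$ with $j<d$ is a
hopping term of Feynman's computer \cite{FEY}. Sending the leftover population
to a new level at each pulse is the multi-pulse shelving used in the readout of
ions \cite{EDM}, and Ref.~\cite{XUE} uses a similar repetition for cooling.
As in path-independent gates \cite{MA}, all successful paths of the ancilla
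apply the same unitary to the register.

Level $j$ is empty before pulse $j<d$. That pulse leaves the earlier levels
$1,\dots,j-1$ alone and gives
\begin{equation}
\ket\psi\ket0\to\cos\frac{\pi t_j'}{2t}\,\ket\psi\ket0
-i\sin\frac{\pi t_j'}{2t}\,U\ket\psi\ket j .
\end{equation}
The mean probability of remaining in level $0$ does not depend on $\psi$,
and equals
\begin{equation}\label{p}
p=\Ex\sin^2\frac{\pi(t'-t)}{2t}\le\frac{\pi^2\tau}{4t}.
\end{equation}
When the ancilla is traced out, the register has undergone exactly $U$ with
probability $1-p^{d-1}$. Otherwise it has undergone $e^{-iht_d'/t}$, whose
error is at most
$\Ex\|(e^{-ih(t'-t)/t}-1)\psi\|^2\le\Theta^2\tau/t$. Hence, for every input,
\begin{equation}\label{upper}
\eps\le\frac{\Theta^2d}{K}\left(\frac{\pi^2d}{4K}\right)^{d-1}.
\end{equation}
No measurement is made. Only the independence of the $t_j'$ and their first
two moments have been used.

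\subsection{One-bit gate}

For a $\pi$ rotation we have $U=\sigma_x$ and $\Theta=\pi/2$. The input
$\ket g$ gives $s=1$, and uniformly distributed inputs give $s^2=2/3$.
At Rabi frequency $\Omega$ we have $E=\Omega/2$ and $t=\pi/\Omega$, so
\begin{equation}\label{onebit}
\eps\le(\pi\Omega\tau/4)^d .
\end{equation}
For $d=1$ this is the pulse studied in Ref.~\cite{MB}. For $d=2$ the protocol
consists of a $\sigma_x\otimes\sigma_x$ pulse between the qubit and the
ancilla, followed by a $\pi$ pulse conditioned on the ancilla being in
$\ket0$.

\subsection{Two-bit gate}

For the gate $\ket a\ket b\to(-1)^{ab}\ket a\ket b$, with $a,b\in\{0,1\}$, we
again have $\Theta=\pi/2$. Uniform inputs give $s^2=3/5$. Equation
(\ref{onebit}) holds with $\Omega$ replaced by the two-bit coupling $\Omega'$.

The Hamiltonians (\ref{protocol}) are not the sideband couplings of
Ref.~\cite{CZ}. Any order can nevertheless be reached with sideband pulses
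alone, if more levels are used. Take two phonon modes, and let $\ket{1_a}$
denote one phonon in mode $a$. Perform the four transfers
\begin{equation}
\begin{aligned}
\ket a_1\ket{\rm vac}&\to\ket{r_j}_1\ket{1_a},&
\ket b_2\ket{1_a}&\to(-1)^{ab}\ket{r_{abk}}_2\ket{\rm vac},\\
\ket{r_{abk}}_2\ket{\rm vac}&\to\ket{b;k,l}_2\ket{1_a},\qquad&
\ket{r_j}_1\ket{1_a}&\to\ket{a;j,i}_1\ket{\rm vac},
\end{aligned}
\end{equation}
in reading order, where different labels denote different internal levels.
Each transfer consists of $n$ successive $\pi$ pulses, one for each value of
its new index ($j$, $k$, $l$ and $i$, respectively). Each pulse drives all the
required sideband lines of one ion at the same Rabi frequency $\Omega'$ and
with common noise. As above, each transfer fails with probability $p^n$
independently of $a$ and $b$, and a failed branch never rejoins a successful
one. Reading $(i,j,k,l)$ as the ancilla, we obtain
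$\eps\le4(\pi\Omega'\tau/4)^n$.

\section{Bounds for quantum computation}

We now turn to arbitrary protocols. The lower bounds involve the polynomial
\begin{equation}\label{C}
C_d(y)=\sum_{j=0}^d2^{d-j}\,\frac{y^j}{j!},
\end{equation}
which behaves as $y^d/d!$ for large $y$.

\medskip\noindent\textbf{Lower bounds.}
\emph{Every protocol in the model (\ref{P}) obeys}
\begin{align}
\sqrt\eps&\ge\frac{s-E^2\tau T}{\sqrt{C_d(K)}}
&&\text{if }E\tau\le1,\label{A}\\
\sqrt\eps&\ge\frac{s}{(4e)^d}
\left[C_d\Big(K\ln\frac{8eET}{sd}\Big)\right]^{-1/2}
&&\text{if }d\le\min(ET,K),\label{B}\\
\sqrt\eps&\ge\binom{K+k}{k}^{-1/2}
\left[s-(E\tau)^{k+1}\binom{K+k}{k+1}\right]
&&\text{for every integer }k\ge0.\label{Cbound}
\end{align}

Equation (\ref{A}) is the limit set by the ancilla for weak noise.
Equation (\ref{B}) holds for arbitrarily strong drives, and shows that the
drive can help only through a logarithm. Equation (\ref{Cbound}) does not
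contain $d$. It is the limit set by energy and time, however large the
ancilla. Together with Eq.~(\ref{upper}) these bounds give the following.

\medskip\noindent\textbf{Main result.}
\emph{(i) Fix the gate, $d$, $E$ and $T$, with
$ET\ge d\max(\Theta,\pi/2)$. Then, as $\tau\to0$,}
\begin{equation}\label{main1}
\big(1-O(\tau)\big)\,s^2\,d!\left(\frac\tau T\right)^d
\le\eps_{\rm opt}\le
\Theta^2\left(\frac{\pi^2}{4}\right)^{d-1}d^d\left(\frac\tau T\right)^d .
\end{equation}
\emph{(ii) Let $E\tau\le1/100$ and $ET\ge\pi$. For every $d\ge1$, with
$\kappa=\min(d,ET)$,}
\begin{equation}\label{main2}
\frac1{4\pi}\,\kappa\ln\frac{T}{\kappa\tau}
\le\ln\frac1{\eps_{\rm opt}}\le
c_s\,\kappa\ln\frac{T}{\kappa\tau},
\end{equation}
\emph{where the constant $c_s$ depends only on $s$.}
\medskip

Part (i) follows at once from Eqs.~(\ref{upper}) and (\ref{A}). Part (ii) is
derived in Appendix III. The exponent is thus governed by the smaller of two
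numbers: the number of ancilla levels, and the number of $\pi$ pulses that fit
into the available time.

The order $d$ is not special to the gamma distribution. Appendix II also
proves
\begin{equation}\label{others}
\eps\ge\frac{s^2}{C_d(K)}\quad\text{for Eq.~(\ref{milburn})},\qquad
\sqrt\eps\ge\frac{s-E^2\tau T/2}{\sqrt{C_d(qK)}}
\quad\text{for Eq.~(\ref{gauss})}.
\end{equation}
The first bound needs no restriction on the Hamiltonians. The second assumes
$\|\sum_\alpha(H^{(\alpha)})^2\|\le E^2$. Hence Eq.~(\ref{main1}) holds
unchanged for Milburn's model and for Gaussian noise with $q=1$. For $q>1$ we
prove only that the order cannot exceed $d$.

As an example, take $\Omega\tau=10^{-3}$ as in Ref.~\cite{MB}, a $\pi$
rotation of the input $\ket g$, $E=\Omega/2$, and the time $T=2\pi/\Omega$ of
two pulses. Equations (\ref{onebit}) and (\ref{A}) give
\begin{equation}
\eps_{\rm opt}\ge1.5\times10^{-4}\quad(d=1),\qquad
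5.0\times10^{-8}\le\eps_{\rm opt}\le6.2\times10^{-7}\quad(d=2).
\end{equation}
No sequence with these resources approaches the target $10^{-6}$ without an
ancilla. One ancilla qubit meets it with the same $\Omega$ and $\tau$.

For a whole computation, suppose that the Hamiltonians (\ref{protocol}) are
available and that a fresh ancilla is supplied for each gate. Then $N_g$ gates
are all exact with probability at least $1-N_gp^{d-1}$. We use the count
$N_g=(10L)^3$ of Ref.~\cite{MB} for factorizing an $L$-bit number, and
$p\le7.9\times10^{-4}$. The failure probability due to this noise is then
below $4\times10^{-5}$ for $L=4$ and $d=4$, and below $3\times10^{-3}$ for
$L=2048$ and $d=6$. Other sources of error are not included in these figures.

\section{Conclusion}

We have shown that the order to which non-dissipative decoherence can be
suppressed in a gate equals the dimension of the ancilla, provided that there
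is time for that many pulses. The linear law of Refs.~\cite{MB,XUE} holds for
every protocol without an ancilla, and it is the first member of this family.
To reach order $d$, $\lceil\log_2d\rceil$ ancilla qubits are necessary and
sufficient.

Our lower bounds concern protocols without measurements or resets during the
gate. Our constructions need the fluctuation to be common to the whole
Hamiltonian, as it is in Eq.~(\ref{P}), and the optimal one assumes that any
Hamiltonian of norm at most $E$ can be applied. We have not found the exact
prefactor: for $\Theta=\pi/2$ and $s=1$, the leading coefficients in
Eq.~(\ref{main1}) differ by a factor of at most $(e\pi^2/4)^d$.

\section*{Appendix I}

Here we prove the inequality behind Eqs.~(\ref{A}), (\ref{B}) and
(\ref{others}). Consider a master equation in finite dimension, with piecewise
constant coefficients,
\begin{equation}\label{lind}
\dot\rho={\cal L}\rho=G\rho+\rho G^\dagger+\sum J\rho J^\dagger .
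\end{equation}
The sum over the jump operators $J$ may be an integral, with
$\sum\|J\|^2<\infty$. Assume that, for a piecewise constant $r(t)\ge0$,
\begin{equation}\label{M}
M:=\sum J^\dagger J=\sum JJ^\dagger=-(G+G^\dagger)\ge r(t).
\end{equation}
Let $x(0)$ be a unit vector, let $\rho(0)=x(0)x(0)^\dagger$, and define
\begin{equation}\label{x}
\dot x=(G+r/2)\,x,\qquad y(t)=\int_0^tr(t_1)\,dt_1 .
\end{equation}

\medskip\noindent\textbf{Lemma.}
\emph{For every projector $\Pi$ whose kernel has dimension $k$,}
\begin{equation}\label{lemma}
\|\Pi x(t)\|^2\le C_k\big(y(t)\big)\,\Tr\Pi\rho(t).
\end{equation}

The vector $e^{-y/2}x$ is the no-jump trajectory of the quantum-jump
picture \cite{PK}. Keeping only that trajectory gives the familiar inequality
with $e^y$ in place of $C_k(y)$. The lemma replaces the exponential by a
polynomial of degree $k$.

\emph{Proof.} From Eq.~(\ref{C}),
\begin{equation}
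C_0=1,\qquad dC_k/dy=C_{k-1},\qquad C_k\ge2C_{k-1}.
\end{equation}
Put $Y_k=C_k\rho-xx^\dagger$. Let $f_k(t)$ be the minimum of $\Tr\Pi Y_k(t)$
over the projectors with a $k$-dimensional kernel. We show that $f_k\ge0$ by
induction on $k$. For $k=0$ we have $f_0=1-\|x\|^2\ge0$, because
$d\|x\|^2/dt=x^\dagger(r-M)x\le0$.

Let $k\ge1$, assume that $f_{k-1}\ge0$ at all times, and write $f=f_k$ and
$Y=Y_k$. The function $f$ is Lipschitz on bounded intervals, and $f(0)\ge0$.
Consider a time at which $f<0$ and at which $f$ and $Y$ are differentiable.
By Ky Fan's principle, the minimum is attained by a projector $\Pi$ onto
eigenvectors of $Y$ with the lowest eigenvalues. This $\Pi$ commutes with $Y$.
Set
\begin{equation}
Q=1-\Pi,\quad u=Qx,\quad v=\Pi x,\quad m=\|v\|^2,\quad
\beta=\frac{C_{k-1}}{C_k},\quad\gamma=\frac1\beta-1\ge1 .
\end{equation}

We first bound the two blocks of $Y$. Let $\chi$ be a unit vector in the range
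of $Q$. The projector $\Pi+\chi\chi^\dagger$ has a kernel of dimension $k-1$,
and $Y-\gamma xx^\dagger=Y_{k-1}/\beta$. The induction hypothesis therefore
gives $\chi^\dagger(Y-\gamma uu^\dagger)\chi+f-\gamma m\ge0$. Since $f<0$,
\begin{equation}\label{block1}
QYQ\ge\gamma\,uu^\dagger+\gamma m\,Q .
\end{equation}
Next, $\Pi Y\Pi+vv^\dagger=C_k\Pi\rho\Pi$ is positive and has trace
$m+f\le m$. Hence
\begin{equation}\label{block2}
\Pi Y\Pi\le m\,\Pi-vv^\dagger .
\end{equation}

We now compute $\dot f$. With $\Pi$ held fixed, $\Tr\Pi Y-f$ is a nonnegative
function of time that vanishes at the time considered. Thus
$\dot f=\Tr\Pi\dot Y$. Equations (\ref{lind}) and (\ref{x}) give
\begin{equation}
\dot Y=rC_{k-1}\rho-r\,xx^\dagger+{\cal L}Y+\sum Jxx^\dagger J^\dagger ,
\end{equation}
and so
\begin{equation}\label{fdot}
\dot f=r\beta(m+f)-rm+\Tr\Pi{\cal L}Y+\sum\|\Pi Jx\|^2 .
\end{equation}
For each $J$ let $B=\Pi JQ$ and $D=QJ\Pi$. Because $Y$ is block diagonal and
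$G+G^\dagger=-\sum J^\dagger J$,
\begin{equation}
\Tr\Pi{\cal L}Y=\sum\left(\Tr BYB^\dagger-\Tr DYD^\dagger\right).
\end{equation}
Inserting Eqs.~(\ref{block1}) and (\ref{block2}), we find
\begin{equation}\label{LY}
\Tr\Pi{\cal L}Y\ge\sum\left(\gamma\|Bu\|^2+\|QJv\|^2\right)
+m\sum\left(\gamma\Tr BB^\dagger-\Tr DD^\dagger\right).
\end{equation}
The last sum is nonnegative, since $\gamma\ge1$ and, by Eq.~(\ref{M}),
\begin{equation}
\sum\left(\Tr BB^\dagger-\Tr DD^\dagger\right)
=\Tr\Pi\sum(JJ^\dagger-J^\dagger J)=0 .
\end{equation}
Finally, $\Pi Jx=Bu+\Pi Jv$, and minimizing over the vector $Bu$ shows that
\begin{equation}
\gamma\|Bu\|^2+\|Bu+\Pi Jv\|^2\ge\frac{\gamma}{1+\gamma}\|\Pi Jv\|^2
=(1-\beta)\|\Pi Jv\|^2 .
\end{equation}
The last two terms of Eq.~(\ref{fdot}) therefore add up to at least
$(1-\beta)\sum\|Jv\|^2\ge(1-\beta)rm$. It follows that
$\dot f\ge r\beta f\ge rf$.

This holds at almost every time at which $f<0$. Hence $e^{-y}f$ is
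nondecreasing on every interval on which $f$ is negative. As $f(0)\ge0$ and $f$
is continuous, there is no such interval. \hfill$\square$

\section*{Appendix II}

Here we derive the lower bounds of Section IV. For each input we take
$x(0)=\ket\psi\ket0$ and $\Pi=\Pi_\psi$. For vectors that depend on the input
we use the norm $\|v\|_{\rm ave}=[\|v\|^2]_{\rm ave}^{1/2}$. The lemma with
$k=d$, and Eq.~(\ref{s}), then read
\begin{equation}\label{avg}
\|\Pi x(T)\|_{\rm ave}^2\le\eps\,C_d\big(y(T)\big),\qquad
\|\Pi x(0)\|_{\rm ave}=s .
\end{equation}
It remains to choose jump operators for which $x(T)$ stays close to $x(0)$.
We use the standard freedom of shifting them by constants, which is also used
to bound precision in noisy metrology \cite{METRO}.

Let $w(\xi)$ be a smooth real function of at most linear growth, with
$w(0)=1$, and write $V=e^{-iH\xi}$. We have the identity
\begin{equation}
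V\rho V^\dagger-\rho=(V-w)\rho(V-w)^\dagger+g\rho+\rho g^\dagger,\qquad
g=w(V-1)-\tfrac12(1-w)^2 .
\end{equation}
It puts Eq.~(\ref{meq}) in the form (\ref{lind}). The jump operators are the
normal operators $J_\xi=V-w$, integrated against $\nu$, and
\begin{equation}\label{shift}
G=W-\frac{r_0}2,\qquad M=r_0-W-W^\dagger,\qquad
W=\int\nu(d\xi)\,w\,(V-1),\qquad r_0=\int\nu(d\xi)\,(1-w)^2 .
\end{equation}

\emph{Proof of Eq.~(\ref{A}).} Take $w=1-\xi/\tau$. Then
\begin{equation}
r_0=\frac1\tau,\qquad
W=\frac1\tau\left[\frac z{1+z}-\ln(1+z)\right]_{z=i\tau H}.
\end{equation}
The bracket vanishes at $z=0$. Its derivative $-z/(1+z)^2$ has modulus at most
$|z|$ on the imaginary axis, so $\|W\|\le E^2\tau/2$. We may therefore take
$r=1/\tau-E^2\tau\ge0$. Then $y(T)\le K$ and $\|G+r/2\|\le E^2\tau$. Since
$\|x\|\le1$, we get $\|x(T)-x(0)\|\le E^2\tau T$. Equation (\ref{avg}) and the
triangle inequality give Eq.~(\ref{A}).

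\emph{Proof of Eq.~(\ref{others}).} For Milburn's model take
$J=e^{-iH\tau}/\sqrt\tau$, $G=-1/(2\tau)$ and $r=1/\tau$. Then $x$ is constant
and $y(T)=K$. For the Gaussian model take
$J_\alpha=\sqrt\tau H^{(\alpha)}+i/\sqrt\tau$. Then
$M=q/\tau+\tau\sum_\alpha(H^{(\alpha)})^2$ and $G=-M/2$. With $r=q/\tau$ we
have $\|\dot x\|\le E^2\tau/2$ and $y(T)=qK$. Both bounds now follow from
Eq.~(\ref{avg}).

For the two remaining bounds we rescale all the actual durations by
$\lambda\ge0$, and define
\begin{equation}
\Psi_\lambda=\cdots e^{-i\lambda H_2t_2'}e^{-i\lambda H_1t_1'}\ket\psi\ket0,
\qquad \Phi(\lambda)=\Pi\,\Ex\Psi_\lambda .
\end{equation}
Then $\|\Phi(0)\|_{\rm ave}=s$ and $\eps=\Ex\|\Pi\Psi_1\|_{\rm ave}^2$.
The total time $T'=\sum_jt_j'$ has the density $P(T,T')$. By Leibniz's rule,
\begin{equation}\label{deriv}
\|\Phi^{(k)}(\lambda)\|_{\rm ave}\le E^k\,\Ex\,T'^k
=(E\tau)^kK(K+1)\cdots(K+k-1).
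\end{equation}

\emph{Proof of Eq.~(\ref{B}).} For $0<\lambda\le1$ take
$w=\exp[-(1-\lambda)\xi/(\lambda\tau)]$ in Eq.~(\ref{shift}).
Equation (\ref{frullani}) gives
\begin{equation}
W=-\frac1\tau\ln(1+i\lambda\tau H),\qquad
r_0=\frac1\tau\ln\frac1{\lambda(2-\lambda)}\le\frac1\tau\ln\frac1\lambda .
\end{equation}
Here $W+W^\dagger\le0$, so we may take $r=r_0$. Then $\dot x=Wx$. Since
$e^{tW}=\Ex\,e^{-i\lambda Ht'}$, we have $x(T)=\Ex\Psi_\lambda$, and
Eq.~(\ref{avg}) yields
\begin{equation}\label{Phi}
\|\Phi(\lambda)\|_{\rm ave}^2\le\eps\,C_d\big(K\ln(1/\lambda)\big).
\end{equation}

We extrapolate this bound to $\lambda=0$. Consider the real function
$\varphi(\lambda)={\rm Re}\,[\Phi(0)^\dagger\Phi(\lambda)]_{\rm ave}/s$. It has
$\varphi(0)=s$ and $|\varphi^{(k)}|\le\|\Phi^{(k)}\|_{\rm ave}$ for all
$k\ge0$. Interpolate it at the $d$ nodes
\begin{equation}
\lambda_j=\lambda_0\Big(1+\frac jd\Big),\qquad j=0,\dots,d-1,\qquad
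\lambda_0=\frac{sd}{8eET},
\end{equation}
which lie in $[\lambda_0,2\lambda_0]\subset(0,1)$. Since $d\le K$,
Eq.~(\ref{deriv}) gives $|\varphi^{(d)}|\le(2ET)^d$. Using $d!\ge(d/e)^d$, the
Lagrange remainder at $\lambda=0$ is at most
\begin{equation}
\frac{(2\lambda_0)^d(2ET)^d}{d!}\le\Big(\frac s2\Big)^d\le\frac s2 .
\end{equation}
The moduli of the Lagrange weights at $\lambda=0$ add up to at most
\begin{equation}
\sum_{j=0}^{d-1}\frac{(2d)^{d-1}}{j!\,(d-1-j)!}
=\frac{4^{d-1}d^d}{d!}\le\frac{(4e)^d}{4}.
\end{equation}
With Eq.~(\ref{Phi}) we obtain
$s/2\le\frac14(4e)^d\,[\eps\,C_d(K\ln(1/\lambda_0))]^{1/2}$, which implies
Eq.~(\ref{B}).

\emph{Proof of Eq.~(\ref{Cbound}).} By Eq.~(\ref{P}), the law of the rescaled
times $\lambda t_j'$ has the density
\begin{equation}\label{Z}
Z_\lambda=\lambda^{-K}\exp\Big[-\frac{1-\lambda}{\lambda}\frac{T'}\tau\Big]
=\sum_{j\ge0}(1-\lambda)^j\ell_j,\qquad \ell_j=L_j^{(K-1)}(T'/\tau),
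\end{equation}
relative to the law of the $t_j'$. The series is the generating function of
the Laguerre polynomials, valid for $|1-\lambda|<1$. Their orthogonality
relation \cite{SZE} reads
$\Ex\,\ell_i\ell_j=\delta_{ij}\binom{K+j-1}{j}$, so the series also converges
in mean square. Hence
\begin{equation}
\Phi(\lambda)=\Ex[Z_\lambda\Pi\Psi_1]
=\sum_{j\ge0}(1-\lambda)^j\,\Ex[\ell_j\Pi\Psi_1].
\end{equation}
The Taylor polynomial of $\Phi$ of degree $k$ about $\lambda=1$ therefore
takes the value $\Ex[(\ell_0+\dots+\ell_k)\Pi\Psi_1]$ at $\lambda=0$. By the
Cauchy--Schwarz inequality, its squared norm is at most
\begin{equation}
\eps\sum_{j=0}^k\binom{K+j-1}{j}=\eps\binom{K+k}{k}.
\end{equation}
By Eq.~(\ref{deriv}), the Taylor remainder has norm at most
$(E\tau)^{k+1}\binom{K+k}{k+1}$. The polynomial and the remainder add up to
$\Phi(0)$, which has norm $s$. This proves Eq.~(\ref{Cbound}).

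\section*{Appendix III}

Here we derive Eq.~(\ref{main2}). Its hypotheses give $\kappa\ge1$ and
$K\ge100\,ET\ge100\,\kappa$.

For the left inequality, run the protocol (\ref{protocol}) with only
$n=\min(d,\lfloor ET/\pi\rfloor)$ levels. It respects the bound $E$, and
$\kappa/(2\pi)\le n\le\kappa$. Since $\pi^2<10\le(K/\kappa)^{1/2}$,
Eq.~(\ref{upper}) gives
\begin{equation}
\eps\le(\pi^2\kappa/K)^n\le(\kappa/K)^{n/2}\le(\kappa/K)^{\kappa/(4\pi)}.
\end{equation}

For the right inequality, suppose first that $d\le ET$, so that $\kappa=d$.
We use Eq.~(\ref{B}) with $y=K\ln[8eET/(sd)]$. Since $y\ge2d$, we have
$2^{d-j}y^j\le(y/d)^dd^j$ for $j\le d$, and hence $C_d(y)\le(ey/d)^d$.
Since $8eET\le K$ and $\ln z\le z$, we also have $y/d\le(K/d)^2/s$. Therefore
\begin{equation}\label{case1}
\ln\frac1\eps\le2\ln\frac1s
+\kappa\ln\left[\frac{16e^3}{s}\Big(\frac K\kappa\Big)^2\right].
\end{equation}

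Suppose next that $d>ET$, so that $\kappa=ET$. We use Eq.~(\ref{Cbound}) with
$k=\lceil6\kappa+\log_2(1/s)\rceil$. Then
\begin{equation}
(E\tau)^{k+1}\binom{K+k}{k+1}
\le\left[\frac{e(ET+kE\tau)}{k+1}\right]^{k+1}
\le\Big(\frac e6+\frac e{100}\Big)^{k+1}\le2^{-k-1}\le\frac s2 .
\end{equation}
Using $\binom{K+k}{k}\le[e(1+K/k)]^k$ and $k\ge\kappa$, we get
\begin{equation}\label{case2}
\ln\frac1\eps\le2\ln\frac2s+k\ln\Big[e\Big(1+\frac K\kappa\Big)\Big].
\end{equation}
Because $\kappa\ge1$ and $K/\kappa\ge100$, the right-hand sides of
Eqs.~(\ref{case1}) and (\ref{case2}) are both at most
$c_s\,\kappa\ln(K/\kappa)$, with $c_s$ depending only on $s$.

\end{document}
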